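\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Separating bijections]{A short proof that separating bijections of standard operator algebras are spatial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the theorem of Araujo and Jarosz that a
biseparating map between standard operator algebras is a scalar multiple of a
similarity, and hence continuous.
\end{abstract}

\maketitle

\section{Introduction}

How much of the structure of an algebra can be recovered from its linear
structure and the list of its zero products? This preserver problem has been
studied for simple algebras, rings, operator algebras and group algebras; see
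\cite{ABEV, Br07, Br21, CKL, CKLW, GT, Wong} and their bibliographies. It
concerns the following maps.

\begin{definition}
Let $\mathcal{A},\mathcal{B}$ be algebras. A linear map
$T:\mathcal{A}\rightarrow\mathcal{B}$ is separating if $T(a)T(b)=0$ whenever
$ab=0$. A separating bijection with a separating inverse is biseparating.
\end{definition}

The basic examples are isomorphisms multiplied by an invertible central
element, and for algebras of continuous functions there are no other
biseparating maps. More precisely, by \cite{ABN}, if $X,Y$ are realcompact and
$T:C(X)\rightarrow C(Y)$ is biseparating, then
\begin{equation}
Th=\tau\cdot h\circ\varphi,\qquad\text{for }h\in C(X), \label{scalar}
\end{equation}
with $\tau\in C(Y)$ nowhere zero and $\varphi:Y\rightarrow X$ a homeomorphism.
Araujo and Jarosz \cite[Theorem 1]{AJ} proved that a biseparating map between
unital standard operator algebras on Banach spaces has the form
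$A\mapsto\alpha SAS^{-1}$. They characterize the rank one operators by means of
annihilators, determine the map on these operators, and then pass to the whole
algebra.

Later work gives a shorter route, which has two stages and needs only that $T$
is a separating bijection. First, a computation with idempotents, followed by
an annihilator argument, shows that $T(Id)$ is central and that
$T(A)T(B)=T(Id)T(AB)$; see Chebotar, Ke, Lee and Wong \cite{CKLW}, Chebotar, Ke
and Lee \cite[Theorem 1]{CKL}, and Bre\v{s}ar \cite{Br07}. Part (ii) of the
theorem in \cite{CKL} also treats rings without identity. Second, one applies
the theorem of Eidelheit and Chernoff \cite{Ch, Ei} that isomorphisms of
standard operator algebras are spatial; an elementary proof is in \cite{AK}.

In this note we reach $S$ without first showing that $T$ is a multiple of a
homomorphism. Two ingredients are borrowed. The identity (\ref{key}) below is a
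rank one case of the idempotent computation just mentioned, and the formula for
$S$ is the classical one for isomorphisms, as in \cite{Ch}. Our contribution is
the observation that (\ref{key}), applied twice, produces an eigenvector at
which (\ref{key}) itself becomes the desired relation $T(A)S=\alpha SA$. The
only results we use are the Hahn--Banach theorem and the uniform boundedness
principle. As a supplement we prove a corrected form of the second theorem of
\cite{AJ}, on operator valued functions. Scalars may be real or complex.

\section{Results}

Let $E$ be a nonzero normed space. For $e\in E$ and $f\in E^{\ast}$ we write
$e\otimes f$ for the operator $e^{\prime}\mapsto f(e^{\prime})e$. A subalgebra
$\mathcal{A}$ of $B(E)$ is \emph{standard} if it contains the operators of
finite rank. By the Hahn--Banach theorem $\mathcal{A}e=E$ for every $e\neq0$, so
$\{0\}$ and $E$ are the only subspaces, closed or not, that are invariant under
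$\mathcal{A}$. In \cite{AJ} the spaces are complete, the algebras contain $Id$,
and $T^{-1}$ is separating; we need none of these three assumptions.

\begin{theorem}
\label{th1}For $i=1,2$ let $\mathcal{A}_{i}$ be a standard algebra on a normed
space $E_{i}$, and let $T:\mathcal{A}_{1}\rightarrow\mathcal{A}_{2}$ be a
separating bijection. Then there are a scalar $\alpha\neq0$ and a bounded linear
bijection $S:E_{1}\rightarrow E_{2}$ with bounded inverse such that
\begin{equation*}
T(A)=\alpha SAS^{-1},\qquad\text{for }A\in\mathcal{A}_{1}.
\end{equation*}
In particular $T$ is continuous.
\end{theorem}

\begin{proof}
Fix $u\in E_{1}$ and $f\in E_{1}^{\ast}$ with $f(u)=1$, and put
$L(e)=T(e\otimes f)$ and $K=L(u)\neq0$. If $f(e)=1$ then
\begin{equation*}
(A-Ae\otimes f)(e\otimes f)=0=(Ae\otimes f)\big((e-u)\otimes f\big),
\end{equation*}
so $T(A)L(e)=L(Ae)L(e)=L(Ae)K$. Such vectors $e$ span $E_{1}$, hence
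\begin{equation}
T(A)L(e)=L(Ae)K,\qquad\text{for all }A\in\mathcal{A}_{1},\ e\in E_{1}.
\label{key}
\end{equation}

Applying (\ref{key}) twice, the second time to the operator $u\otimes f$, we get
\begin{equation*}
KT(A)K=KL(Au)K=f(Au)K^{3}.
\end{equation*}
Choose $w$ with $Kw\neq0$. As $A$ varies, $T(A)Kw$ runs through $E_{2}$, so the
range of $K$ is spanned by $v=K^{3}w$. Thus $v\neq0$ and $Kv=\alpha v$ for a
scalar $\alpha$, which is nonzero because $K^{2}\neq0$.

Put $Se=L(e)v$. Then $Su=\alpha v\neq0$, and (\ref{key}) evaluated at $v$ reads
\begin{equation*}
T(A)S=\alpha SA.
\end{equation*}
So the kernel of $S$ is invariant under $\mathcal{A}_{1}$ and its range is
invariant under $\mathcal{A}_{2}$. Hence $S$ is bijective and
$T(A)=\alpha SAS^{-1}$.

For each $g\in E_{1}^{\ast}$ the operator
$T(u\otimes g)=\alpha Su\otimes(g\circ S^{-1})$ is bounded, so $g\circ S^{-1}$
is bounded. By the uniform boundedness principle $S^{-1}$ is bounded. The same
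argument applied to $T^{-1}(B)=\alpha^{-1}S^{-1}BS$ shows that $S$ is bounded.
\end{proof}

This completes the proof of the main theorem of \cite{AJ}. We turn to its
companion for operator valued functions. We write $C(X,\mathcal{A})$ for the
algebra of norm continuous functions from $X$ to $\mathcal{A}$, with the
topology of uniform convergence on compact sets, and $C_{b}(X,\mathcal{A})$ for
the algebra of bounded ones, with the sup norm. Operators are identified with
constant functions.

We use three classical facts. If $Y_{1},Y_{2}$ are realcompact, every algebra
isomorphism of $C(Y_{1})$ onto $C(Y_{2})$ is composition with a homeomorphism
\cite[Chapter 10]{GJ}; the complex case reduces to the real one since
isomorphisms preserve spectra. If $X$ is realcompact and
$p\in\beta X\setminus X$, some continuous $t:X\rightarrow[0,\infty)$ tends to
$\infty$ at $p$ \cite[Chapter 8]{GJ}. Every infinite dimensional Banach space
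contains a basic sequence \cite[Theorem 1.a.5]{LT}.

The statement below departs in two places from Theorem 2 in the arXiv version of
\cite{AJ}; Remark \ref{rem} shows that it has to. Its proof follows the two
stage route described in the Introduction, and its first step is the standard
argument of \cite{Br07, CKL}; see also \cite[Section 3]{GT}. The idea that
infinite dimension lets one recover $X$ inside $\beta X$ comes from Araujo
\cite{Ar}. Related results for continuous $T$ are in \cite{KLW}.

\begin{theorem}
\label{th2}For $i=1,2$ let $\mathcal{A}_{i}$ be a standard algebra containing
$Id$ on a Banach space $E_{i}$, and let $X_{i}$ be a nonempty realcompact space.
Suppose that either $\mathcal{R}_{i}=C(X_{i},\mathcal{A}_{i})$ for both $i$, or
$\mathcal{R}_{i}=C_{b}(X_{i},\mathcal{A}_{i})$ and $\dim E_{i}=\infty$ for both
$i$. Then every biseparating map $T:\mathcal{R}_{1}\rightarrow\mathcal{R}_{2}$
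is continuous, and
\begin{equation*}
T(F)(x)=\alpha(x)S_{x}F(\varphi(x))S_{x}^{-1},\qquad\text{for }
F\in\mathcal{R}_{1},\ x\in X_{2}.
\end{equation*}
Here $\alpha\in C(X_{2})$ is nowhere zero, $\varphi:X_{2}\rightarrow X_{1}$ is a
homeomorphism, each $S_{x}:E_{1}\rightarrow E_{2}$ is a Banach space
isomorphism, and $x\mapsto S_{x}AS_{x}^{-1}$ is continuous for each
$A\in\mathcal{A}_{1}$.
\end{theorem}

\begin{proof}
If $\dim E_{1}=1$, then $FG=0$ implies $GF=0$ in $\mathcal{R}_{1}$, hence also
in $\mathcal{R}_{2}$. This forces $\dim E_{2}=1$, and the assertion is
(\ref{scalar}). So let $\dim E_{1}\geq2$.

We first reduce to an isomorphism. The elements $Z\in\mathcal{R}_{1}$ such that
$T(FZ)T(G)=T(F)T(ZG)$ for all $F,G$ form a subalgebra $\mathcal{Z}$. It contains
every idempotent $Z$, both sides being then equal to $T(FZ)T(ZG)$. Let
$P\in\mathcal{A}_{1}$ be a rank one idempotent, put $Q=Id-P\neq0$, and write
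$P=UQV$ with $U,V$ of rank one. Since $P+PFQ$ and $P+QFP$ are idempotents,
$\mathcal{Z}$ contains $PFQ$ and $QFP$ for every $F$, and therefore also
$FP=QFP+(PFUQ)(QVP)$.

Put $C=T(Id)$. For $Z$ in the left ideal $\mathcal{R}_{1}P$ we now have
$T(F)T(Z)=T(FZ)C$. In particular $C$ commutes with $T(Z)$, so
\begin{equation*}
T(F)T(G)T(Z)=T(FGZ)C^{2}=T(FG)CT(Z).
\end{equation*}
As $T^{-1}$ is separating and $\mathcal{R}_{1}P$ has zero left annihilator,
$T(F)T(G)=T(FG)C$. The choice $F=Id$ shows that $C$ is central, and the choice
$F=G=T^{-1}(Id)$ that it is invertible. Central elements are scalar functions,
so $T=\alpha\Phi$ with $\alpha$ an invertible scalar function and $\Phi$ an
algebra isomorphism.

Put $Y_{i}=X_{i}$ in the first case of the theorem and $Y_{i}=\beta X_{i}$ in
the second. The center of $\mathcal{R}_{i}$ is $C(Y_{i})$, so on the center
$\Phi$ is composition with a homeomorphism $\varphi:Y_{2}\rightarrow Y_{1}$. For
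$F\in\mathcal{R}_{i}$ let $|F|$ be the continuous extension of $\|F(\cdot)\|$ to
$Y_{i}$. Each $F\in\mathcal{R}_{1}$ factors as $hG$ with $h=|F|^{1/2}$ and
$G\in\mathcal{R}_{1}$, and then $|\Phi(F)|=(h\circ\varphi)|\Phi(G)|$. Together
with the same remark for $\Phi^{-1}$, this gives
\begin{equation}
|F|(\varphi(q))=0\Longleftrightarrow|\Phi(F)|(q)=0,\qquad\text{for }q\in Y_{2}.
\label{zeros}
\end{equation}

We claim that $\varphi(X_{2})=X_{1}$ in the bounded case too. Suppose
$x\in X_{2}$ and $p=\varphi(x)\notin X_{1}$, and take a continuous
$t:X_{1}\rightarrow[0,\infty)$ tending to $\infty$ at $p$. The algebra
$\mathcal{A}_{2}$ contains an isometric copy of $E_{2}$, hence a basic sequence
$(B_{n})_{n\geq0}$. Let $b:[0,\infty)\rightarrow\mathcal{A}_{2}\setminus\{0\}$
be the polygonal path with $b(n)=B_{n}$, and put
\begin{equation*}
G(z)=\Phi^{-1}\big(b(t(z))\big)(z),\qquad\text{for }z\in X_{1}.
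\end{equation*}
Locally $G$ is a finite combination of the functions $\Phi^{-1}(B_{n})$ with
continuous coefficients, so it is continuous, and by (\ref{zeros}) it is nowhere
zero. Put
\begin{equation*}
F(z)=\frac{G(z)}{\|G(z)\|},\qquad D_{z}=\frac{b(t(z))}{\|G(z)\|},\qquad
D=\Phi(F)(x).
\end{equation*}
Since $|F|\equiv1$, (\ref{zeros}) gives $D\neq0$. Since $F-\Phi^{-1}(D_{z})$
vanishes at $z$, it also gives $|\Phi(F)-D_{z}|(\varphi^{-1}(z))=0$. Hence, as
$z\rightarrow p$,
\begin{equation*}
\|D_{z}-D\|\leq|\Phi(F)-D|(\varphi^{-1}(z))\longrightarrow|\Phi(F)-D|(x)=0.
\end{equation*}
Thus $D$ lies in the closed span of every tail of $(B_{n})$, and so $D=0$, a
contradiction. Therefore $\varphi(X_{2})\subset X_{1}$, and equality follows by
symmetry.

For $x\in X_{2}$ define a unital homomorphism
$J_{x}:\mathcal{A}_{1}\rightarrow\mathcal{A}_{2}$ by $J_{x}(A)=\Phi(A)(x)$. By
(\ref{zeros}) it is injective and $\Phi(F)(x)=J_{x}(F(\varphi(x)))$ for all $F$,
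so it is also surjective. Theorem \ref{th1} gives $J_{x}(A)=S_{x}AS_{x}^{-1}$,
which proves the formula.

Finally, let $M$ be a compact subset of $X_{2}$, or $M=X_{2}$ in the bounded
case. For each $e\in E_{1}$ and $f\in E_{1}^{\ast}$ the function
$\|S_{x}e\|\,\|f\circ S_{x}^{-1}\|=\|\Phi(e\otimes f)(x)\|$ is bounded on $M$.
By the uniform boundedness principle, applied in $e$ and then in $f$, so is
$\|S_{x}\|\,\|S_{x}^{-1}\|$. As $\alpha$ is bounded on $M$, the formula shows
that $T$ is continuous.
\end{proof}

\begin{remark}
\label{rem}The arXiv version of \cite{AJ} states Theorem \ref{th2} with no
restriction on the dimension, and with $x\mapsto S_{x}$ norm continuous. Neither
is possible. For finite dimensional $E$ the algebras $C_{b}(\mathbb{N},B(E))$
and $C_{b}(\beta\mathbb{N},B(E))$ are isomorphic, although the realcompact
spaces $\mathbb{N}$ and $\beta\mathbb{N}$ are not homeomorphic.

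For the second point, let $X=\mathbb{N}\cup\{\infty\}$ be the one point
compactification, and let $\mathcal{A}$ be spanned by $Id$ and the finite rank
operators on $\ell^{2}$. With $(e_{n})$ the unit vector basis, put
$U_{n}=Id-2e_{n}\otimes e_{n}^{\ast}$ and $U_{\infty}=Id$. Since
$U_{n}AU_{n}\rightarrow A$ in norm for each $A\in\mathcal{A}$, the formula
$T(F)(x)=U_{x}F(x)U_{x}$ defines an automorphism of $C(X,\mathcal{A})$. Any
family implementing it has the form $S_{x}=c_{x}U_{x}$ with $c_{x}\neq0$, and
then $\|S_{n}-S_{\infty}\|\geq|c_{\infty}|$ for all $n$.
\end{remark}

\end{document}
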